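# A one-scale proof of ballisticity under condition (T′) for diffusions in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schmitz's theorem on quenched exit probabilities and regeneration times under condition $(T')$. The theorem implies a ballistic law of large numbers and a central limit theorem in dimension $d\ge2$. The known proof combines transversal moderate deviations, a seed estimate and a renormalisation step. We replace all three by a variance bound and a binomial estimate, using cylinders whose lengths are chosen by the environment. The argument also reaches the endpoint exponents.

## 1. The theorem

Consider the diffusion $dX_t=\sigma(X_t,\omega)\,dB_t+b(X_t,\omega)\,dt$ in $\mathbb R^d$. The coefficients are stationary under $\mathbb P$, bounded and Lipschitz, and $\sigma\sigma^t$ is uniformly elliptic, all with deterministic constants. Let $\mathcal H_F$ be the $\sigma$-field generated by the coefficients in $F\subset\mathbb R^d$. We assume that $\mathcal H_F$ and $\mathcal H_{F'}$ are independent when $\operatorname{dist}(F,F')>R$. The quenched laws are $P_{x,\omega}$, and the annealed law is $P_0=\mathbb P\times P_{0,\omega}$.

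Fix a unit vector $l$, call $x\cdot l$ the *height* of $x$, and put
$$T_a=\inf\{t\ge0: X_t\cdot l=a\},\qquad H_t=\max_{s\le t}X_s\cdot l .$$
Positive constants $c,C$ may change from line to line. They may depend on the law of the environment, but not on $\omega$.

For $\gamma\in(0,1]$, condition $(T)_\gamma$ says that for every unit vector $l'$ in a neighbourhood of $l$ and every $a>0$,
$$\limsup_{L\to\infty}L^{-\gamma}\log P_0[X\cdot l'\text{ hits }-aL\text{ before }L]<0 .$$
Condition $(T)$ is $(T)_1$. Condition $(T')$ means that $(T)_\gamma$ holds for all $\gamma<1$. Let $\tau_1$ be Shen's first regeneration time, defined under an extension $\hat P_0$ of $P_0$ (see Section 2).

**Theorem.** *Let $d\ge2$, and assume $(T)_\gamma$ for some $\gamma\in(0,1]$. Then for $1\le r\le L$ and $t\ge1$,*
$$\mathbb P\big[P_{0,\omega}[T_L<T_{-r}]\le e^{-r}\big]\le C\exp\{-c\,(r^2/L)^d\},\tag{1}$$
$$\hat P_0[\tau_1>t]\le C\exp\{-c\,(\log t)^{2d\gamma/(d+\gamma)}\}.\tag{2}$$
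*In particular, under $(T')$, $X_t/t$ converges $P_0$-a.s. to a deterministic velocity of positive height, and the annealed functional central limit theorem holds with non-degenerate covariance.*

### Previous results

The main theorem of Schmitz [S, Theorem 4.5] assumes $(T')$ and gives two bounds:

* For $r=L^\beta$ with $\frac12<\beta<1$, the probability in (1) is at most $Ce^{-cL^\zeta}$ for every $\zeta<d(2\beta-1)$.
* The probability in (2) is at most $Ce^{-c(\log t)^\alpha}$ for every $\alpha<2d/(d+1)$.

The Theorem contains both. It also gives $\zeta=d(2\beta-1)$ under any $(T)_\gamma$, and $\alpha=2d/(d+1)$ under $(T)$.

Schmitz adapts Sznitman's proof for lattice walks [Sz1, Sz2], which is also the scheme used in [DR1]. To my knowledge it was the simplest route to these exponents. Goergen [G] showed that for diffusions $(T)_\gamma$ implies $(T')$ when $\gamma>1/2$.

More is known for uniformly elliptic i.i.d. lattice environments. For $d\ge4$, long multiscale arguments give all $\alpha<d$ [Be] and all $\zeta<d\beta$ [DR2]. The recent preprint [O] derives positive speed from directional transience alone for $d\ge2$. These results do not cover the present setting.

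### What is new

Like Sznitman, we try to escape along parallel tubes and use ellipticity to return to the axis of a tube. His boxes have a prescribed length, so a bad box can be very expensive to cross. The seed estimate and the renormalisation step serve to control that expense.

We instead **end each box at the first height where its quenched crossing probability falls below $1/2$**. Every box then obeys the same deterministic cost bound. Only the lengths are random, and they are i.i.d. A related stopping of quenched probabilities at a layer, without tubes, is used in [O, Section 2] to obtain a small inverse moment of an escape probability.

| In [S] | Here |
|---|---|
| Seed estimate and renormalisation (Lemmas 4.3, 4.4) | One binomial bound (Section 3) |
| Asymptotic direction, moderate deviations, change of direction (3.5–3.8) | Doob's inequality (end of Section 4) |
| Proposition 3.3, resting on [Sh1, Proposition 4.8], and Bernstein's inequality | One use of the support theorem (Section 4, Step 2) |
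| Semigroup threshold times and trap location (4.1, 4.2) | Occupation times of strips (Section 5) |

No result of [S] is assumed. Steps 1 and 3 of Section 4 are shortened versions of arguments in [Sz2, S]. The idea of deducing (2) from (1) is Sznitman's.

## 2. Tools

We quote two classical facts and Shen's regeneration structure. All of them are also quoted in [S]. They hold in dimension one as well, where $(T)$ does not imply ballisticity.

### Ellipticity

Both facts are uniform in $x$ and $\omega$.

* **Support theorem** [Ba, p. 25]. For fixed $y\in\mathbb R^d$ and $t,\delta>0$, we have $P_{x,\omega}[\,|X_s-x-sy|<\delta\text{ for all }s\le t]\ge c$. In particular, $X$ leaves every slab almost surely.
* **Harnack's inequality** [GT, p. 250]. If $h\ge0$ is harmonic for the diffusion in $B_3(x)$, then $\sup_{B_1(x)}h\le C\inf_{B_1(x)}h$.

For $a<a'$, let $h_{a,a'}(x)=P_{x,\omega}[T_{a'}<T_a]$ if $a<x\cdot l<a'$, and let $h_{a,a'}(x)=1$ if $x\cdot l\ge a'$. Then
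$$h_{a,a'}(x)\ge e^{-C(1+|x-y|)}\,h_{a,a'}(y)\qquad\text{whenever } x\cdot l,\ y\cdot l\ge a+3.\tag{3}$$
Indeed, by subdividing the segment $[x,y]$ we may assume $|x-y|<1$. If $x\cdot l\le a'-3$, use Harnack's inequality. Otherwise $h_{a,a'}(x)\ge c$ by the support theorem.

### Shen's regeneration times

Shen couples $X$ with coins $\lambda_0,\lambda_1,\ldots\in\{0,1\}$ under a law $\hat P_{0,\omega}$, and sets $\hat P_0=\mathbb P\times\hat P_{0,\omega}$. Let $(\mathcal G_t)$ be the filtration generated by the path up to time $t$ and the coins $\lambda_m$ with $m+1\le t$.

**(S1)** [Sh1, Theorem 2.1] For integer $m$, given $\mathcal G_m$, the path $X_{m+\cdot}$ has law $P_{X_m,\omega}$, and $\lambda_m=1$ with a fixed probability $p>0$. Given also $\lambda_m=1$, the path stays in $B_{6R}(X_m+5Rl)$ during $[m,m+1]$, and $X_{m+1}$ is uniform on $B_R(X_m+9Rl)$.

In particular, $X$ retains its quenched strong Markov property with respect to $(\mathcal G_t)$.

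We restate Shen's definition of $\tau_1$ in terms of *searches*. A search starts at an integer time $m_0$ with a target height $u_1$. Given $u_i$, put $m_i=\lceil T_{u_i}\rceil$. Call $m_i$ a *trial* if $|X_s\cdot l-u_i|<R/2$ for all $s\in[T_{u_i},m_i]$. The next target is
$$u_{i+1}=\begin{cases}X_{m_i}\cdot l+3R&\text{if $m_i$ is a trial,}\\ H_{m_i}+R&\text{otherwise.}\end{cases}$$
This defines targets and trials for all $i$, regardless of the coins. The *end* of the search is $m+1$, where $m$ is the first trial with $\lambda_m=1$.

Set $J_0=0$, and let $S_1$ be the end of the search with $m_0=0$ and $u_1=3R$. For $k\ge1$, let $J_k$ be the first time after $S_k$ at which the height equals $X_{S_k}\cdot l-R$. If $J_k<\infty$, let $S_{k+1}$ be the end of the search with $m_0=\lceil J_k\rceil$ and $u_1=H_{m_0}+R$. Times left undefined are infinite.

Then $\tau_1=S_k$ for the first $k$ with $J_k=\infty$. Put $\tau_0=0$, and obtain $\tau_2,\tau_3,\ldots$ by repeating the construction after $\tau_1$.

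At a trial $m$ we have $H_m<X_m\cdot l+R$. Together with (S1), this gives
$$H_{m_{i-1}}+R\le u_i\le H_{m_{i-1}}+3R,\qquad H_{S_k}\le X_{S_k}\cdot l+3R,\qquad X_{S_k}\cdot l\ge R.\tag{4}$$

**(S2)** [Sh2, point (3)] On $\{S_k<\infty\}$, the point $X_{S_k}$ has a density $\rho_k(y,\omega)$ under $\hat P_{0,\omega}$. For each $y$ this density is $\mathcal H_{\{x:\,x\cdot l\le y\cdot l-4R\}}$-measurable.

**(S3)** [Sh1, Lemma 2.3, Theorem 2.5, Proposition 2.7] Suppose that $X_t\cdot l\to\infty$ $P_0$-a.s. Then $P_0[T_{-R}=\infty]>0$ and all $\tau_k$ are finite. The pieces
$$\big(X_{(\tau_k+\cdot)\wedge(\tau_{k+1}-1)}-X_{\tau_k},\ X_{\tau_{k+1}}-X_{\tau_k}\big),\qquad k\ge0,$$
are independent under $\hat P_0$. Those with $k\ge1$ have the law of the piece $k=0$ under $\hat P_0[\,\cdot\mid T_{-R}=\infty]$.

**(S4)** [Sh1, Theorems 3.2, 3.3] If in addition $\hat E_0[\tau_1^2]<\infty$, then the law of large numbers and the central limit theorem stated in the Theorem hold.

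## 3. The exit estimate

The only consequence of $(T)_\gamma$ needed for (1) is the following variance bound, proved in Section 4. There is a vector $v$ with $v\cdot l=1$ such that
$$E_0\Big[\sup_{t\le T_L}\operatorname{dist}(X_t,\mathbb R_+v)^2\Big]\le CL\qquad(L\ge1).\tag{5}$$

**Proposition 1.** *Assume (5). There are $\varepsilon>0$ and $K,w_0\ge2$ such that, for all $w\ge w_0$ and all integers $n\ge1$,*
$$\mathbb P\big[P_{0,\omega}[T_{\varepsilon nw^2}<T_{-2w}]<e^{-Knw}\big]\le e^{-n^d/8}.$$

*Proof.* **Stopped cylinders.** For integers $j\ge1$, let
$$Q_j=\{sv+y:\ -w<s<j,\ y\perp l,\ |y|<w\},$$
and call the face $s=j$ its top. Let $q_j(x)$ be the $P_{x,\omega}$-probability of leaving $x+Q_j$ through its top. It is nonincreasing in $j$. Put $q_0=1$, corresponding to an exit at time zero.

The bottom and sides of $Q_j$ are at distance at least $cw$ from $\mathbb R_+v$. By (5) and Chebyshev's inequality, $\mathbb E[1-q_j(x)]\le Cj/w^2$. Choose $\varepsilon$ small and $w_0$ large so that this is at most $1/4$ for $j=N:=\lceil4\varepsilon w^2\rceil$. Define
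$$\xi(x)=N\wedge\inf\{j\ge1:\ q_j(x)<1/2\}.$$
This length has three properties:

* (a) $q_{\xi(x)-1}(x)\ge1/2$ in every environment.
* (b) $\mathbb P[\xi(x)=N]\ge\mathbb P[q_N(x)\ge1/2]\ge1/2$, by Markov's inequality.
* (c) $\{\xi(x)=j\}\in\mathcal H_{x+Q_j}$, since this event is determined by $q_1(x),\dots,q_j(x)$.

Take $n^{d-1}$ points of $l^\perp$, pairwise at least $3w$ apart and within distance $Cnw$ of the origin. From each such point $x_0$, run the chain
$$x_{i+1}=x_i+(\xi(x_i)+2w)\,v,\qquad 0\le i<n.$$

**Some chain is long.** The $n^d$ lengths $\xi(x_i)$ in these chains are i.i.d. with the law of $\xi(0)$. To see this, prescribe all their values. All the points $x_i$ then become deterministic. By (c), the prescribed event is an intersection of $n^d$ events, each determined by the environment in one cylinder. These cylinders are at mutual distance at least $cw$, which exceeds $R$ if $w_0$ is large. So the probability factorises, and stationarity identifies the factors.

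By (b) and Hoeffding's inequality, a given chain has fewer than $n/4$ lengths equal to $N$ with probability at most $e^{-n/8}$. Hence, outside an event of probability at most $(e^{-n/8})^{n^{d-1}}=e^{-n^d/8}$, some chain satisfies
$$x_n\cdot l\ge nN/4\ge\varepsilon nw^2 .$$

**Every chain is cheap.** Let $h=h_{-2w,\,\varepsilon nw^2}$. We claim that in every environment
$$h(x_i)\ge e^{-Cw}h(x_{i+1}).$$
Put $j=\xi(x_i)-1$. The cylinder $x_i+Q_j$ lies above height $-w$. If its top has height at least $\varepsilon nw^2$, then $h(x_i)\ge1/2$ by (a), which suffices. Otherwise, (a) and the strong Markov property show that $h(x_i)$ is at least half the infimum of $h$ over the top. Every point of the top is within $Cw$ of $x_{i+1}$, so (3) gives the claim.

Also $h(0)\ge e^{-Cnw}h(x_0)$ by (3). A long chain has $h(x_n)=1$, and therefore $h(0)\ge e^{-Knw}$ for a suitable constant $K$. ∎

**Proof of (1), given (5).** Let $n=\lfloor\delta r^2/L\rfloor$, where $\delta>0$ is a small constant. It suffices to bound the probability in (1) by $e^{-n^d/8}$, and we may assume $n\ge1$. Put $w=r/(2Kn)$. For small enough $\delta$,
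$$w\ge\frac1{2K\delta}\ge w_0,\qquad 2w\le r,\qquad \varepsilon nw^2\ge\frac{\varepsilon L}{4K^2\delta}\ge L,\qquad Knw<r .$$
Proposition 1 now gives the bound. ∎

## 4. The size of a regeneration piece

**Proposition 2.** *Under $(T)_\gamma$, we have $X_t\cdot l\to\infty$ $P_0$-a.s., and*
$$\hat P_0\Big[\sup_{t\le\tau_1}|X_t|\ge L\Big]\le Ce^{-cL^\gamma}.\tag{6}$$

*Proof.* For small $\mu>0$ and $s\ge0$, put $\phi(s)=\exp(\mu s^\gamma)$. Note that $\phi(s+s')\le\phi(s)\phi(s')$.

**Step 1: late backtracking is unlikely.** Let $l_1,\dots,l_{2d-2}$ be the unit vectors proportional to $l\pm\eta f$, where $f$ runs over an orthonormal basis of $l^\perp$. Take $\eta>0$ so small that they lie in the neighbourhood given by $(T)_\gamma$. The pyramid
$$\Delta=\{x:\ x\cdot l<1,\ x\cdot l_i>-1\text{ for all }i\}$$
is bounded, say $\bar\Delta\subset B_A(0)$. Either $X$ leaves $L\Delta$ at height $L$, or some $X\cdot l_i$ hits $-L$ before $AL$. Hence
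$$P_0\Big[T_L=\infty\ \text{ or }\ \sup_{t\le T_L}|X_t|\ge AL\Big]\le Ce^{-cL^\gamma}.\tag{7}$$
Since $P_0[T_L=\infty]$ is nondecreasing in $L>0$, all these times are a.s. finite.

Let $F_n$ be the event that the height visits $n/2$ during $[T_n,T_{n+1}]$. Cover $\{x\cdot l=n,\ |x|<An\}$ by $Cn^{d-1}$ unit balls centred at height $n$. Use (7), the strong Markov property at $T_n$, and Harnack's inequality for $x\mapsto P_{x,\omega}[T_{n/2}<T_{2n}]$ on each ball. By stationarity we get, for $n\ge6$,
$$P_0[F_n]\le Ce^{-cn^\gamma}+Cn^{d-1}P_0[T_{-n/2}<T_n]\le Ce^{-cn^\gamma}.$$
The Borel–Cantelli lemma gives $X_t\cdot l\to\infty$, so (S3) applies. Moreover, the event $\{T_{-R}<\infty,\ n\le H_{T_{-R}}<n+1\}$ is contained in $F_n$. By dominated convergence,
$$\kappa(\mu):=E_0[\phi(H_{T_{-R}});\,T_{-R}<\infty]\ \longrightarrow\ P_0[T_{-R}<\infty]<1\qquad(\mu\to0).$$

**Step 2: a search gains little height.** Fix $k\ge0$ and an $\omega$ for which $X_t\cdot l\to\infty$ $P_{0,\omega}$-a.s. Let $a>0$, and work on the event $\{J_k<T_a\}$. In the search defining $S_{k+1}$, let $u_i$ be the first target that is at least $a$. Then $m_{i-1}\le\lceil T_a\rceil$, and $m_i\ge T_a$ is an integer-valued stopping time.

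By the support theorem, with probability at least $c$ given $\mathcal G_{T_a}$,
$$|X_{T_a+s}\cdot l-a-sR/8|<R/8\qquad\text{for }0\le s\le33.$$
On this event, (4) gives $u_i\le H_{T_a+1}+3R\le a+13R/4$. So $T_{u_i}\le T_a+32$, and during the following unit of time the height stays within $3R/8$ of $u_i$. Thus $m_i$ is a trial and $H_{m_i}<a+4R$.

These last two properties are $\mathcal G_{m_i}$-measurable. Given them, $\lambda_{m_i}=1$ with probability $p$. In that case $S_{k+1}\le m_i+1<T_{a+15R}$ by (S1). Therefore
$$\hat P_{0,\omega}[S_{k+1}\ge T_{a+15R}\mid\mathcal G_{T_a}]\le1-cp\qquad\text{on }\{J_k<T_a\}.$$

Iterate this bound over the multiples $a$ of $15R$ that exceed $H_{J_k}$. On $\{J_k<\infty\}$, the gain $\Gamma_k=H_{S_{k+1}}-H_{J_k}$ then satisfies $\hat P_{0,\omega}[\Gamma_k\ge s\mid\mathcal G_{J_k}]\le Ce^{-cs}$. Consequently
$$\hat E_{0,\omega}[\phi(3R+\Gamma_k)\mid\mathcal G_{J_k}]\le\theta(\mu),$$
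where $\theta(\mu)$ does not depend on $k$ or $\omega$, and $\theta(\mu)\to1$ as $\mu\to0$.

**Step 3: summing over searches.** For $k\ge1$, put $Z_k=X_{S_k}\cdot l$ and $\Phi_k=\hat E_0[\phi(Z_k);\,S_k<\infty]$. Step 2 gives $\Phi_1\le\theta(\mu)$. On $\{J_k<\infty\}$, let $M_k=\max_{S_k\le t\le J_k}X_t\cdot l-Z_k$. By (4),
$$Z_{k+1}\le H_{J_k}+\Gamma_k\le Z_k+M_k+3R+\Gamma_k .$$
Use Step 2, and then the Markov property at $S_k$:
$$\Phi_{k+1}\le\theta(\mu)\,\hat E_0[\phi(Z_k)\phi(M_k);\,J_k<\infty]
=\theta(\mu)\int_{\{y\cdot l\ge R\}}\phi(y\cdot l)\,\mathbb E[\rho_k(y,\omega)\,g(y,\omega)]\,dy,$$
where
$$g(y,\omega)=E_{y,\omega}\big[\phi(H_{T_{y\cdot l-R}}-y\cdot l);\ T_{y\cdot l-R}<\infty\big].$$
The variable $g(y,\cdot)$ has mean $\kappa(\mu)$ and depends only on the environment at heights at least $y\cdot l-R$. By (S2), it is independent of $\rho_k(y,\cdot)$. Hence $\Phi_{k+1}\le\theta(\mu)\kappa(\mu)\Phi_k$.

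For small $\mu$ we have $\theta(\mu)\kappa(\mu)<1$, and so $\hat E_0[\phi(X_{\tau_1}\cdot l)]\le\sum_k\Phi_k<\infty$. By (4) and Markov's inequality, $\hat P_0[T_L\le\tau_1]\le Ce^{-cL^\gamma}$. Together with (7), this proves (6). ∎

**Proof of (5).** Put $\bar v=\hat E_0[X_{\tau_1}\mid T_{-R}=\infty]$ and $v=\bar v/(\bar v\cdot l)$. Let
$$Y_k=\sup_{\tau_k\le t\le\tau_{k+1}}|X_t-X_{\tau_k}|.$$
The path moves by at most $12R$ during $[\tau_{k+1}-1,\tau_{k+1}]$, so (6) and (S3) give $\sup_k\hat E_0[Y_k^2]<\infty$. Now
$$\sup_{t\le\tau_n}\operatorname{dist}(X_t,\mathbb R_+v)^2\le2\max_{k\le n}|X_{\tau_k}-k\bar v|^2+2\sum_{k<n}Y_k^2 .$$
The increments of $X_{\tau_k}-k\bar v$ are independent, and all but the first are centred. By Doob's inequality, the right side has expectation at most $Cn$. Finally, (4) gives $T_L\le\tau_n$ for $n=\lceil L/R\rceil$. ∎

## 5. The tail of the regeneration time

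Let $L$ be a large integer and $1\le r\le L$. Let $T^*$ be the exit time from $B_L(0)$. Call $\omega$ *good* if
$$P_{z,\omega}[T_{z\cdot l+2L}<T_{z\cdot l-r}]>e^{-r}\qquad\text{for all }z\in\mathbb Z^d\cap B_{3L}(0).$$
By (1) and stationarity, $\mathbb P[\omega\text{ is not good}]\le CL^de^{-c(r^2/L)^d}$.

Fix a good $\omega$. The ball $B_L(0)$ is covered by the $2L$ strips
$$\Sigma_j=\{x:\ j-1\le x\cdot l\le j\},\qquad -L<j\le L.$$
Let $x\in\Sigma_j$ with $|x|\le L$. Choose $z\in\mathbb Z^d$ with $z\cdot l\ge j+r+3$ and $|z-x|\le r+C$. Goodness gives $h_{j,L+1}(z)\ge e^{-r}$. By (3), $h_{j,L+1}\ge e^{-Cr}$ on $B_1(x+5l)$. Starting from $x$, the point $X_1$ lies in this ball with probability at least $c$.

Thus there is a constant $K'$ such that, with probability at least $q=e^{-K'r}$, the diffusion from $x$ spends at most one unit of time in $\Sigma_j$ before $T^*$.

Apply the strong Markov property when the time spent in $\Sigma_j$ before $T^*$ first exceeds $0,1,2,\dots$. It follows that this occupation time exceeds an integer $k$ with $P_{0,\omega}$-probability at most $(1-q)^k$. Summing over the strips gives
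$$P_{0,\omega}[T^*>t]\le2L(1-q)^{\lfloor t/(2L)\rfloor}.$$

If $\tau_1>t$, then $T^*\le\tau_1$ or $T^*>t$. Using (6), we obtain
$$\hat P_0[\tau_1>t]\le Ce^{-cL^\gamma}+CL^de^{-c(r^2/L)^d}+2L(1-q)^{\lfloor t/(2L)\rfloor}.$$
For large $t$, take
$$r=\frac{\log t}{2K'},\qquad L=\big\lceil r^{2d/(d+\gamma)}\big\rceil\ge r .$$
Then $q=t^{-1/2}$, so the last term is at most $\exp(-t^{1/3})$. Both $L^\gamma$ and $(r^2/L)^d$ are of order $(\log t)^{2d\gamma/(d+\gamma)}$. This proves (2).

The exponent in (2) exceeds $1$ when $\gamma>d/(2d-1)$. Since $d\ge2$, condition $(T')$ provides such a $\gamma$. Then $\tau_1$ has all moments, and (S4) gives the law of large numbers and the central limit theorem. This completes the proof of the Theorem. ∎
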